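\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the minimum-degree threshold for colour-biased Hamilton cycles in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behague, Clemen, Hyde and Morrison proved that a large two-coloured $3$-graph with minimum vertex degree at least $(\frac34+\alpha)\binom n2$ has a colour-biased tight Hamilton cycle. We give a short proof of their theorem, based on measuring how much the absorption of a single vertex changes the colour count.
\end{abstract}

\section{Introduction}

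A \emph{colour-bias} problem asks when every red/blue colouring of a (hyper)graph admits a copy of a given spanning structure in which one colour has a linear lead. Such questions have been studied for Hamilton cycles in graphs~\cite{BCJP}, for perfect matchings in hypergraphs~\cite{BTZ,HLM}, and for Hamilton cycles in hypergraphs~\cite{BCHM,GGS,Sun}.

Here we consider $3$-uniform hypergraphs, or \emph{$3$-graphs}. The \emph{minimum vertex degree} $\delta_1(H)$ of a $3$-graph $H$ is the least number of edges through a vertex. A \emph{tight path} is a sequence of distinct vertices in which any three consecutive ones form an edge. A \emph{tight cycle} is a cyclic sequence with the same property, and it is \emph{Hamilton} if it uses every vertex. Without colours, the degree needed for such a cycle is known asymptotically.

\begin{thm}[Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRRSS}]\label{thm:plain}
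Let $\alpha>0$ and let $n$ be sufficiently large in terms of $\alpha$. Then every $n$-vertex $3$-graph $H$ with $\delta_1(H)\ge(\frac59+\alpha)\binom n2$ has a tight Hamilton cycle.
\end{thm}

H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en~\cite{HLM} conjectured that, for a colour-biased cycle, the correct constant is $\frac34$. This was recently confirmed, and our purpose is to give a simpler proof.

\begin{thm}[Behague, Clemen, Hyde and Morrison~\cite{BCHM}]\label{thm:main}
Given $\alpha>0$, there are $\delta>0$ and $n_0$ with the following property. If $H$ is a $3$-graph on $n\ge n_0$ vertices with $\delta_1(H)\ge(\frac34+\alpha)\binom n2$, then under any red/blue colouring of its edges some tight Hamilton cycle of $H$ has at least $(\frac12+\delta)n$ edges of one colour.
\end{thm}

The constant $\frac34$ cannot be lowered~\cite{BCHM,HLM}. Split the vertices into two equal halves, take the triples that meet both, and colour each according to the half containing two of its vertices. Every vertex has degree $(\frac34+o(1))\binom n2$. Since a tight Hamilton cycle covers each vertex three times, it has equally many red and blue edges.

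We keep the overall plan of~\cite{BCHM}. Either there are many \emph{switchers}, that is, local rearrangements that change the colour count, or the colour of an edge is essentially determined by weights on its vertices. Most of the work in~\cite{BCHM} goes into obtaining these weights. They are first found locally, and are then shown to be globally consistent by means of long switchers running through robust subgraphs of the links. We instead \emph{define} the weight of a vertex to be the change in the colour count when that vertex is absorbed. Every edge that can be used at all is then compared directly with the weights of its three vertices, and no consistency argument is needed. We also use Theorem~\ref{thm:plain} only through its statement, without any of the lemmas behind it. The only other results we assume are a theorem of Erd\H os~\cite{Erdos} and Chernoff's bound.

Several ingredients come from earlier work. Absorbers and reservoirs are due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The use of pairs of codegree at least $n/3$, the five-vertex absorbers with the triangle count that produces them, and the last step of Lemma~\ref{lem:connect} follow R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRSS}, who worked with degree $0.8\binom{n-1}2$. The first step of that lemma passes through the links of two vertices, as is done with many vertices in~\cite{RRRSS}. Switchers that trade the vertices of an edge one at a time appear for matchings in~\cite{HLM}. Changing a colour count by going once more around a blown-up edge is used by Sun~\cite{Sun}, who builds on~\cite{GGS}.

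Section~\ref{sec:defs} fixes notation and states the two main lemmas, which are proved in Sections~\ref{sec:cycle} and~\ref{sec:key}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and close with some remarks in Section~\ref{sec:concl}.

\section{Definitions and proof outline}\label{sec:defs}

\subsection{Notation and basic definitions}

From now on, all paths and cycles are tight. Let $H=(V,E)$ be a red/blue coloured $3$-graph. For $x,y\in V$, put $N(xy)=\{z:xyz\in E\}$ and $d(xy)=|N(xy)|$, so that $d(xx)=0$. An ordered pair $(x,y)\in V^2$ is \emph{missing at $v$} if $vxy\notin E$; this includes the pairs for which $v,x,y$ are not distinct.

Set $c(e)=1$ for a red edge $e$ and $c(e)=-1$ for a blue one. For a path or cycle $P$, let $c(P)$ be the sum of $c(e)$ over its edges. A Hamilton cycle $C$ on $n$ vertices has $(n+|c(C)|)/2$ edges in its more frequent colour.

The \emph{ends} of a path $v_1\cdots v_t$ with $t\ge4$ are the ordered pairs $(v_1,v_2)$ and $(v_{t-1},v_t)$. Suppose that disjoint segments $P_i$ of a cycle are replaced by paths $P_i'$ with the same ends, and that no vertex is repeated afterwards. The edges not lying within a segment are unaffected, so the result is again a cycle, and its colour sum has changed by $\sum_i(c(P_i')-c(P_i))$.

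\subsection{Proof outline}

It suffices to prove Theorem~\ref{thm:main} for $\alpha<1/4$. The following is assumed for the rest of the paper.

\begin{setup}\label{setup}
Let $0<\alpha<1/4$, $\eps=\alpha/10$ and $\delta=10^{-6}\eps^2$, and let $n$ be sufficiently large in terms of $\alpha$. Let $H=(V,E)$ be a red/blue coloured $3$-graph on $n$ vertices with $\delta_1(H)\ge(\frac34+\alpha)\binom n2$.
\end{setup}

As each edge through $v$ accounts for two ordered pairs, the degree condition gives
\begin{equation}\label{eq:missing}
\text{at most $(\tfrac14-5\eps)n^2$ pairs are missing at any vertex $v$.}
\end{equation}
We apply Theorem~\ref{thm:plain} only to $3$-graphs that have between $0.99n$ and $n$ vertices and minimum vertex degree at least $n^2/3$.

\begin{define}
A pair $xy$ is \emph{large} if $d(xy)\ge n/3$, and \emph{huge} if $d(xy)\ge0.73n$. For $v\in V$, let $B_v$ be the set of $x\in V$ such that $vx$ is not large. A path on at least four vertices is \emph{connectable} if both of its ends are large.
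\end{define}

Our first main lemma does not involve the colours.

\begin{lem}\label{lem:cycle}
Let $\mathcal P$ be a non-empty family of at most $10^{-4}n$ vertex-disjoint connectable paths, each on at most eight vertices. Then some Hamilton cycle of $H$ contains every member of $\mathcal P$ as a segment.
\end{lem}

The second provides the vertex weights.

\begin{define}
Given $h\colon V\to\mathbb Z$, an edge $xyz$ is \emph{$h$-deviant} if it contains a large pair and $h(x)+h(y)+h(z)\ne3c(xyz)$.
\end{define}

\begin{lem}[Key Lemma]\label{lem:key}
Either $H$ has a Hamilton cycle $C$ with $|c(C)|\ge2\delta n$, or there is a function $h\colon V\to\{\pm1,\pm3,\pm5\}$ for which at most $\eps^2n^3/3$ edges are $h$-deviant.
\end{lem}

The idea is to compare two ways of placing the three vertices of an edge $xyz$ on a cycle. Inserting them together, into a path that winds around a blow-up of $xyz$, adds $3c(xyz)$ to the colour sum. Absorbing them separately adds $h(x)+h(y)+h(z)$. Thus many deviant edges yield many switchers, and Lemma~\ref{lem:cycle} puts these on one Hamilton cycle. If there are few deviant edges, a count of missing pairs shows that one colour dominates on a set of more than $5n/6$ vertices, which is enough to finish.

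\section{Prescribed paths: proof of Lemma~\ref{lem:cycle}}\label{sec:cycle}

We start with two consequences of~\eqref{eq:missing}.

\begin{fact}\label{fact:pairs}
For every $v\in V$ we have $|B_v|\le0.23n$, and $vx$ is huge for at least $0.07n$ vertices $x$.
\end{fact}

\begin{proof}
Let $B\subseteq B_v$ have size $b$. At least $2bn/3$ pairs missing at $v$ have their first entry in $B$, and the same holds for the second entry. So at least $4bn/3-b^2$ pairs are missing at $v$. For $b=\lceil0.23n\rceil$ this exceeds $n^2/4$, which proves the first assertion. If $vx$ is not huge, then $x$ is the first entry of at least $0.27n$ pairs missing at $v$. There are therefore at most $n/(4\cdot0.27)<0.93n$ such $x$.
\end{proof}

\begin{lem}[Connecting Lemma]\label{lem:connect}
Let $ab$ and $a'b'$ be disjoint large pairs, and let $F\subseteq V$ with $|F|\le n/100$. Then $H$ has a path $ab\,w_1\cdots w_{10}\,b'a'$ whose \emph{interior} $\{w_1,\dots,w_{10}\}$ avoids $F$.
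\end{lem}

\begin{proof}
Let $F'$ consist of $F$, the vertices $a,b,a',b'$, and the new vertices of the path as they are fixed. Then $|F'|\le0.02n$ throughout.

We first extend $ab$ to a huge pair. Consider the triples $(v,q,p)$ of vertices outside $F'$ such that
\[
v\in N(ab)\setminus B_b,\qquad vq\text{ is huge},\qquad p\in N(bv)\cap N(vq).
\]
By Fact~\ref{fact:pairs}, there are at least $(\frac13-0.23-0.02)n$ choices for $v$, then at least $0.05n$ for $q$, and then at least $(\frac13+0.73-1-0.02)n$ for $p$. This gives more than $n^2$ triples, so two of them have the form $(v,q,p)$ and $(v',q,p)$ with $v\ne v'$. Now $abvpqv'$ is a path and $qv'$ is huge.

Doing the same from $a'b'$, we obtain disjoint six-vertex paths $ab\cdots st$ and $a'b'\cdots s't'$ with $st$ and $s't'$ huge. There are at least $(0.71n)^2>n^2/2$ pairs $(x,y)$ with $x\in N(st)\setminus F'$ and $y\in N(s't')\setminus F'$. By~\eqref{eq:missing}, one of them is missing at neither $t$ nor $t'$. Then $ab\cdots st\,xy\,t's'\cdots b'a'$ is as required.
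\end{proof}

We use the following form of a theorem of Erd\H os.

\begin{thm}[Erd\H os~\cite{Erdos}]\label{thm:erdos}
Let $\eta>0$ and let $n$ be sufficiently large in terms of $\eta$. If $\mathcal T$ is a set of at least $\eta n^3$ ordered triples, each consisting of distinct elements of an $n$-set $V$, then there are nine distinct elements $x_i,y_i,z_i$ $(1\le i\le3)$ with $(x_i,y_j,z_k)\in\mathcal T$ for all $i,j,k$.
\end{thm}

To get this from the usual statement, view $\mathcal T$ as a $3$-partite $3$-graph on three copies of $V$ and find a complete $3$-partite subgraph with classes of size three. The classes are disjoint as subsets of $V$ because no triple in $\mathcal T$ has a repeated entry.

\begin{define}
A \emph{$v$-absorber} is a connectable path $A=a_1a_2a_3a_4a_5$, not containing $v$, such that $A^v:=a_1a_2\,v\,a_3a_4a_5$ is also a path. Note that $A$ and $A^v$ have the same ends.
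\end{define}

\begin{lem}[Absorbing Lemma]\label{lem:absorb}
For every $v\in V$ and every $F\subseteq V$ with $|F|\le n/100$, there is a $v$-absorber disjoint from $F$.
\end{lem}

\begin{proof}
Write $\sum_xd(vx)=\rho n^2$, so that $\rho\ge3/4$. By the Cauchy--Schwarz inequality, the number of ordered triples $(x,y,z)$ with $vxy,vyz,vzx\in E$ is at least
\[
\sum_{(x,y):\,vxy\in E}\bigl(d(vx)+d(vy)-n\bigr)=2\sum_xd(vx)^2-\rho n^3\ge(2\rho^2-\rho)n^3\ge\tfrac38n^3.
\]
Discard those with $xyz\notin E$, of which there are at most $n^3/4$ by~\eqref{eq:missing}. Next discard those where $xy$ is not large, of which at most $n\cdot0.23n\cdot n/3$ remain by Fact~\ref{fact:pairs}. Finally discard the at most $0.03n^3$ triples that meet $F$. More than $n^3/100$ triples survive. Applying Theorem~\ref{thm:erdos} to them, we find that $x_1y_1z_1x_2y_2$ is a $v$-absorber disjoint from $F$.
\end{proof}

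\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Put $\gamma=10^{-4}$. We first find a reservoir: a set $R$ of at most $\gamma n$ vertices, disjoint from the members of $\mathcal P$, such that any two disjoint large ordered pairs are joined by eleven paths as in Lemma~\ref{lem:connect} whose interiors are disjoint subsets of $R$.

For any two such pairs, repeated use of Lemma~\ref{lem:connect} gives $\lceil n/2000\rceil$ joining paths whose interiors avoid each other and the members of $\mathcal P$. Put each vertex not covered by $\mathcal P$ into $R$ independently with probability $\gamma/2$. The number of these interiors contained in $R$ is binomial with mean linear in $n$. By Chernoff's bound, it is at least eleven with probability $1-e^{-\Omega(n)}$, and also $|R|\le\gamma n$ with probability $1-e^{-\Omega(n)}$. A union bound over the at most $n^4$ choices of pairs shows that a reservoir exists.

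Using Lemma~\ref{lem:absorb}, choose an $r$-absorber $A_r$ for each $r\in R$, so that these are disjoint from each other, from $R$ and from the members of $\mathcal P$. Using Lemma~\ref{lem:connect}, join all the absorbers and all the members of $\mathcal P$, one after another, into a single connectable path $P$ that avoids $R$. Both lemmas apply at every step, since at most $(1+5+8+20)\gamma n<n/100$ vertices are ever in use.

Let $W=V\setminus(R\cup V(P))$. Form a $3$-graph $H'$ from $H[W]$ by adding a new vertex $\ast$, together with the edge $\ast xy$ for every large pair $xy\subseteq W$. At most $0.02n^2$ ordered pairs have an entry outside $W$. Hence $\delta_1(H')\ge(0.75-0.02)n^2/2>n^2/3$, where we use~\eqref{eq:missing} for the vertices of $W$ and Fact~\ref{fact:pairs} for $\ast$. By Theorem~\ref{thm:plain}, $H'$ has a Hamilton cycle. The two vertices before $\ast$ on this cycle form a large pair, as do the two after it. Deleting $\ast$ therefore leaves a connectable path $Q$ in $H$ with vertex set $W$.

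Join $P$ and $Q$ into a cycle by two paths with interiors in $R$. The second can be chosen to avoid the ten interior vertices of the first, as there are eleven candidates. Finally, for each $r\in R$ not yet covered, replace $A_r$ by $A_r^r$. This gives a Hamilton cycle in which the members of $\mathcal P$ are still segments.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The \emph{gain} of a $v$-absorber $A$ is $c(A^v)-c(A)$. Inserting $v$ replaces two edges by three, so the gain lies in $\{\pm1,\pm3,\pm5\}$. For each $v$ we can choose a value $h(v)$ in this set such that
\begin{equation}\label{eq:gain}
\text{every set of at most $n/600$ vertices is avoided by a $v$-absorber of gain $h(v)$.}
\end{equation}
Indeed, if each of the six values failed for some set, the union of these six sets would contradict Lemma~\ref{lem:absorb}.

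Suppose that more than $\eps^2n^3/3$ edges are $h$-deviant. Write each as an ordered triple $(x,y,z)$ with $xy$ large. The vector $(c(xyz),h(x),h(y),h(z))$ takes at most $2\cdot6^3$ values, so it is constant on a set $\mathcal T$ of at least $\eps^2n^3/1296$ of these triples. In particular,
\[
\Delta:=h(x)+h(y)+h(z)-3c(xyz)
\]
is the same non-zero even integer for all $(x,y,z)\in\mathcal T$.

Let $m=\lceil2\delta n\rceil$. Any $8m$ vertices meet at most $24mn^2<\eps^2n^3/10^4$ triples, so at least $\eps^2n^3/2000$ triples of $\mathcal T$ avoid them. Hence $m$ applications of Theorem~\ref{thm:erdos} give $m$ vertex-disjoint paths of the form
\[
P=x_1y_1\,z_1x_2y_2\,z_2x_3y_3,
\]
where $(x_i,y_j,z_k)\in\mathcal T$ for all indices that occur. Each such $P$ is connectable, and
\[
P^-=x_1y_1\,z_2x_3y_3
\]
is a path with the same ends and three fewer edges. Call $z_1,x_2,y_2$ the \emph{spare} vertices of $P$. For each of the $3m$ spare vertices $v$, use~\eqref{eq:gain} to choose a $v$-absorber $A_v$ of gain $h(v)$, disjoint from the $m$ paths and from the other absorbers. This is possible as only $23m\le n/600$ vertices are involved.

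Since $4m\le10^{-4}n$, Lemma~\ref{lem:cycle} gives a Hamilton cycle $C$ containing the $m$ paths and the $3m$ absorbers as segments. Replace each path $P$ by $P^-$ and each absorber $A_v$ by $A_v^v$. This only relocates the spare vertices, so the result is another Hamilton cycle $C'$. Each path $P$ and the absorbers of its spare vertices together change the colour sum by $\Delta$. Thus $|c(C')-c(C)|=m|\Delta|\ge2m$, and one of $|c(C)|$ and $|c(C')|$ is at least $m\ge2\delta n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume Setup~\ref{setup}. If the first alternative of Lemma~\ref{lem:key} holds, we are done, so let $h$ be as in the second. Let $U$ be the set of vertices lying in more than $\eps n^2$ edges that are $h$-deviant. Then $|U|\le\eps n$.

Let $v\notin U$. Call $(x,y)\in V^2$ \emph{bad for $v$} if it is missing at $v$, or $vxy$ is $h$-deviant, or one of $x,y$ lies in $U$. The last two conditions hold for at most $2\eps n^2$ pairs each, so by~\eqref{eq:missing},
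\begin{equation}\label{eq:bad}
\text{fewer than $n^2/4$ pairs are bad for $v$.}
\end{equation}
Call a pair \emph{good for $v$} if it is not bad for $v$ and does not lie in $B_v\times B_v$. By Fact~\ref{fact:pairs}, more than $(0.75-0.23^2)n^2>0.697n^2$ pairs are good for $v$. If $(x,y)$ is one of them, then $x,y\notin U$, and $vxy$ is an edge that contains a large pair and is not $h$-deviant. Hence
\begin{equation}\label{eq:add}
h(v)+h(x)+h(y)=3c(vxy)\in\{3,-3\}.
\end{equation}

Any two vertices $u,v\notin U$ have a good pair in common, so $h(u)\equiv h(v)\pmod 6$ by~\eqref{eq:add}. Consequently $h(V\setminus U)$ is contained in one of $\{1,-5\}$, $\{3,-3\}$ and $\{-1,5\}$. The third case turns into the first on exchanging the colours and negating $h$, so two cases remain.

\medskip\noindent\textbf{Case A: $h(V\setminus U)\subseteq\{1,-5\}$.}
Let $X=\{v\notin U:h(v)=1\}$. We claim that $|X|\ge0.834n$. This is clear if $X=V\setminus U$. Otherwise some $v\notin U$ has $h(v)=-5$. By~\eqref{eq:add}, every pair that is good for $v$ lies in $X\times X$, so $|X|^2>0.697n^2>(0.834n)^2$.

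Delete from $H$ all blue edges contained in $X$. Vertices outside $X$ lose no edges. If $v\in X$ and $(x,y)$ is good for $v$, then $vxy$ survives, since by~\eqref{eq:add} it is red whenever $x,y\in X$. So the minimum vertex degree is still at least $0.697n^2/2>n^2/3$, and Theorem~\ref{thm:plain} gives a Hamilton cycle in what remains. Each of its blue edges meets $V\setminus X$, so it has at most $3(n-|X|)\le0.498n$ of them. It therefore has at least $0.502n\ge(\frac12+\delta)n$ red edges.

\medskip\noindent\textbf{Case B: $h(V\setminus U)\subseteq\{3,-3\}$.}
We show that this case cannot occur. Choose a set $Z$ of $\lceil n/2\rceil$ vertices such that $h$ is constant on $Z\setminus U$. Fix $v\in Z\setminus U$ and put $B=B_v\cap Z$. By~\eqref{eq:add}, no pair in $Z\times Z$ is good for $v$, so every pair in $(Z\times Z)\setminus(B\times B)$ is bad for $v$. Moreover, each $x\in B$ has $d(vx)<n/3$. So there are at least $\lfloor n/2\rfloor-n/3\ge n/8$ vertices $y\notin Z$ for which both $(x,y)$ and $(y,x)$ are missing at $v$. As $|B|\le n/4$, the number of pairs that are bad for $v$ is at least
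\[
\frac{n^2}4-|B|^2+2|B|\cdot\frac n8\ \ge\ \frac{n^2}4,
\]
contrary to~\eqref{eq:bad}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proof gives Theorem~\ref{thm:main} with $\delta=10^{-8}\alpha^2$ for $\alpha<1/4$, and we have not tried to optimise this. The only count that is tight at $\frac34$ is the one in Case~B. This case corresponds to the extremal example in the introduction, where $h$ equals $3$ on one half of the vertices and $-3$ on the other.

It would be interesting to know whether weights defined by absorbers are also useful for tight cycles in $k$-graphs with $k\ge4$. Lower-bound constructions for that problem can be found in~\cite{BCHM,DTY,HLM}.

\begin{thebibliography}{99}

\bibitem{BCJP}
J.~Balogh, B.~Csaba, Y.~Jing and A.~Pluh\'ar,
On the discrepancies of graphs,
\emph{Electron. J. Combin.} \textbf{27} (2020), P2.12.

\bibitem{BTZ}
J.~Balogh, A.~Treglown and C.~Z\'arate-Guer\'en,
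A note on color-bias perfect matchings in hypergraphs,
\emph{SIAM J. Discrete Math.} \textbf{38} (2024), 2543--2552.

\bibitem{BCHM}
N.~Behague, F.~C.~Clemen, J.~Hyde and N.~Morrison,
A minimum-degree threshold for colour-biased Hamilton cycles in hypergraphs,
arXiv:2607.29628.

\bibitem{DTY}
Z.~Deng, Q.~Tang and C.~Yang,
Layer barriers for colour-biased tight Hamilton cycles,
arXiv:2608.12013.

\bibitem{Erdos}
P.~Erd\H os,
On extremal problems of graphs and generalized graphs,
\emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{GGS}
L.~Gishboliner, S.~Glock and A.~Sgueglia,
Tight Hamilton cycles with high discrepancy,
arXiv:2312.09976.

\bibitem{HLM}
H.~H\`an, R.~Lang, J.~P.~Marciano, M.~Pavez-Sign\'e, N.~Sanhueza-Matamala, A.~Treglown and C.~Z\'arate-Guer\'en,
Colour-bias perfect matchings in hypergraphs,
arXiv:2408.11016.

\bibitem{RRRSS}
C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht and E.~Szemer\'edi,
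Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs,
\emph{Proc. Lond. Math. Soc.} \textbf{119} (2019), 409--439.

\bibitem{RRSS}
V.~R\"odl, A.~Ruci\'nski, M.~Schacht and E.~Szemer\'edi,
On the Hamiltonicity of triple systems with high minimum degree,
\emph{Ann. Comb.} \textbf{21} (2017), 95--117.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi,
A Dirac-type theorem for $3$-uniform hypergraphs,
\emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

\bibitem{Sun}
L.~Sun,
Minimum $d$-degree thresholds for colour-biased Hamilton $\ell$-cycles in hypergraphs,
arXiv:2612.12759.

\end{thebibliography}

\end{document}
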